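# Hamiltonian stationary Lagrangian fibrations exist generically on every closed symplectic manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every closed symplectic manifold, an open dense set of compatible almost complex structures admits a local fibration by Hamiltonian stationary Lagrangian tori. The same holds for Kähler metrics in every Kähler class. No symmetry or initial fibration is assumed. We also prove the conjecture of Legendre and Rollin that generic perturbations are positive, and show that positivity does not allow one to prescribe the Hamiltonian isotopy class of a fibre.

## 1. Introduction

Let $(M^{2n},\omega)$ be a closed symplectic manifold. Let $\mathcal J$ be the space of compatible almost complex structures, with the $C^\infty$ topology. Each $J\in\mathcal J$ gives a metric $g=\omega(\cdot,J\cdot)$. A closed Lagrangian is *Hamiltonian stationary* (HS) if its volume is critical under Hamiltonian deformations. A *local HS fibration* is an embedding $\mathbb T^n\times B^n\to M$ that maps every $\mathbb T^n\times\{t\}$ to an HS Lagrangian.

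### Previous results

Oh [Oh] showed that product tori in $\mathbb C^n$ are HS, stable and rigid. Joyce, Lee and Schoen [JLS] found small HS tori in every closed almost Kähler manifold. Under nondegeneracy conditions on the curvature, Butscher and Corvino [BC] obtained smooth families of small HS tori in Kähler surfaces, and Lee [Lee] obtained disjoint one-parameter families in Kähler manifolds of any dimension. These results do not give a foliation of an open set when $n\ge2$. For $n=1$, Ye [Ye] gives such a foliation near a nondegenerate critical point of the curvature.

Fibrations are known in special geometries, such as toric metrics and special Lagrangian fibrations. Legendre and Rollin [LR] perturb a Kähler structure $J_0$. They show that a rigid HS Lagrangian persists up to Hamiltonian isotopy; see also [BPS]. Their fibration theorem [LR, §1.2] starts from an invariant HS fibration with a rigid fibre and treats small *positive* perturbations of $J_0$, a notion recalled in §6. If the fibre is also stable, they show that positive perturbations form a nonempty open set. They conjecture that positivity is generic.

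### New results

**Theorem 1.** Fix a background metric on $M$ and a number $\rho>0$.

**(a)** For every closed symplectic manifold $(M,\omega)$, there is an open dense subset of $\mathcal J$ whose elements admit a local HS fibration of diameter less than $\rho$.

**(b)** In every Kähler class on a compact complex manifold, an open dense set of Kähler metrics has the same property.

Thus the initial fibration, the symmetry, rigidity, stability and positivity assumptions, and closeness to a special metric are all unnecessary for existence. The fibres we construct are small. The next two theorems concern a prescribed Hamiltonian isotopy class.

**Theorem 2.** Let $L$ be a closed connected rigid HS Lagrangian for $J_0\in\mathcal J$. The positive structures are open and dense in a neighbourhood of $J_0$.

This proves the conjecture of [LR], without stability of $L$ or integrability of $J_0$.

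**Theorem 3.** On $S^2$ there is an open subset of $\mathcal J$, with the round structure in its closure, whose elements are positive with respect to the equator but admit no local HS fibration with a leaf bisecting the area.

So the fibration theorem, as stated in the arXiv version of [LR], needs a correction. Its proof produces a smooth family of HS tori, but the members of that family can intersect. Preventing such intersections is the main difficulty in Theorem 1.

### Method

The centre and frame of a small HS torus depend on the ratios of its radii, so varying the radii can make nearby tori cross. We control this by taking radii of very different sizes. We solve the resulting singular problem to infinite order, and then remove the error by a $C^\infty$-small change of metric.

The reduction to a function on frames follows [Ye, JLS, Lee]. Perturbation by potentials vanishing along a Lagrangian is used in [LR, §5]. Our parametrisation of thin tori is a form of Lagrangian suspension [Po]. The proof of Theorem 2 is a transversality argument in the spirit of [Wh].

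## 2. Perturbations and a closing lemma

The *velocity form* of a family $X_t$ of Lagrangian embeddings is the closed form $X^*(\iota_{\dot X}\omega)$. If it equals $dh$, we call $h$ the *Hamiltonian* of the variation. The first variation of volume is then $\int hE$, where the Euler–Lagrange density $E$ has integral zero.

In a Weinstein chart about $L$, write $\operatorname{Vol}(\eta)$ and $E(\eta)$ for these quantities on the graph of a closed form $\eta$. Let $\mathcal D$ be the derivative of $E$ at $\eta=0$. If $L$ is HS, the Jacobi operator $\mathcal Dd$ is formally self-adjoint, with principal symbol a positive multiple of $|\xi|^4$. On a torus, $\langle\cdot\rangle$ denotes the mean, and we identify densities with functions using Haar measure.

### 2.1 Perturbing the metric

For a symmetric tensor $\sigma$, put $\sigma^\pm=\frac12(\sigma\pm\sigma(J\cdot,J\cdot))$. For a small smooth function $\varphi$, define $J_\varphi\in\mathcal J$, with metric $g_\varphi$, in one of two ways.

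* In the almost Kähler case, put $g_\varphi=g\big(\exp(g^{-1}(\nabla^2\varphi)^-)\,\cdot,\cdot\big)$.
* In the Kähler case, let $\omega_\varphi=\omega+\frac12d(d\varphi\circ J)$. Its metric is $g-(\nabla^2\varphi)^+$. Let $\Psi$ be the time-one flow of $\frac12\operatorname{grad}_t\varphi$, where the gradient is taken for $\omega_{t\varphi}$. By Moser's argument $\Psi^*\omega_\varphi=\omega$. Put $J_\varphi=\Psi^*J$.

Everything below works with either definition. The first gives Theorem 1(a). The second gives Theorem 1(b), because $(\omega,J_\varphi)$ is isomorphic to $(\omega_\varphi,J)$, and every nearby Kähler form in the class is some $\omega_\varphi$.

In both cases, each $C^k$ norm of $g_\varphi-g$ is bounded by a multiple of a higher norm of $\varphi$, when the latter is small. If $\varphi$ vanishes to order $m\ge3$ along a submanifold, or at a point, then
$$g_\varphi=g+(\nabla^2\varphi)^-+O(\operatorname{dist}^{m-1}).\tag{1}$$
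In the Kähler case this follows from $\Psi^*g=g+\nabla^2\varphi+O(\operatorname{dist}^{2m-4})$.

**Lemma 4.** Let $m\in\{3,4\}$. In a Weinstein chart, let $\varphi$ agree near $L$ with a fibrewise homogeneous polynomial of degree $m$. Then
$$\operatorname{Vol}_{g_\varphi}(t\eta)-\operatorname{Vol}_g(t\eta)=-\tfrac14t^{m-2}\int_L(\Delta_{\rm fib}\varphi)(\eta)\,d\mathrm{vol}+O(t^{m-1}).$$
Here $\Delta_{\rm fib}$ is the Laplacian on the Euclidean fibres of $T^*L$. The polynomial $\Delta_{\rm fib}\varphi$ of degree $m-2$ can be prescribed.

*Proof.* Let $u_j$ be an orthonormal tangent frame of the graph of $t\eta$. By (1), the leading relative change of the volume density is
$$\tfrac14\sum_j\big(\nabla^2\varphi(u_j,u_j)-\nabla^2\varphi(Ju_j,Ju_j)\big).$$
The first terms are $O(t^{m-1})$, and the second give the fibre Laplacian. Finally, the Laplacian from homogeneous polynomials of degree $m$ to those of degree $m-2$ has an $O(n)$-equivariant right inverse. ∎

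### 2.2 Fibrations that persist

Call a Lagrangian torus *robust* if it has a Weinstein chart $(\vartheta,I)\in\mathbb T^n\times\mathbb R^n$ in which
$$E(0)=0,\qquad \mathcal D(d\vartheta_j)=0\quad(1\le j\le n),\qquad \ker\mathcal Dd=\mathbb R.$$

**Lemma 5.** If $J$ has a robust torus, then every $J'$ near $J$ has a local HS fibration near that torus.

*Proof.* Apply the implicit function theorem to
$$E_{J'}\Big(\sum c_j\,d\vartheta_j+dh\Big)=0,$$
viewed as a map from mean-zero $C^{4,\alpha}$ functions to mean-zero $C^{0,\alpha}$ functions. It gives solutions $h_{c,J'}$, which are smooth in $(\vartheta,c)$ by elliptic regularity. The derivative $\partial_ch$ vanishes at $(0,J)$, so it is small at $(0,J')$. Hence $(\vartheta,c)\mapsto(\vartheta,c+dh_{c,J'})$ is an embedding near $c=0$. ∎

Consider families of smooth objects indexed by small $\delta>0$. A family is *moderate* if each $C^k$ norm is $O(\delta^{-C_k})$ for some $C_k$. It is *negligible* if each $C^k$ norm is $O(\delta^N)$ for every $N$.

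**Lemma 6 (closing lemma).** Fix $J$. Suppose that for each small $\delta$ we have:

1. a Lagrangian torus $L_\delta$ with a Weinstein chart $\mathbb T^n\times\{|I|<\delta^C\}\to M$, which is moderate and has moderate inverse;
2. a closed coframe $\alpha_1,\dots,\alpha_n$ on $\mathbb T^n$ with $[\alpha_j]=[d\theta_j]$, whose coefficient matrix is moderate and has moderate inverse.

If $E(0)$ and all $\mathcal D\alpha_j$ are negligible, then there are $J_\delta\to J$ for which $L_\delta$ is robust.

*Proof.* Write $\alpha_j=d\vartheta_j$. The map $\vartheta:\mathbb T^n\to\mathbb T^n$ is a covering homotopic to the identity, hence a diffeomorphism. Both it and its inverse are moderate. After composing the chart with its cotangent lift and increasing $C$, we may use $\vartheta$ as angle coordinates. Put $\Delta=\sum\partial_{\vartheta_j}^2$.

We apply Lemma 4 three times, cutting off each potential at fibre radius $\delta^C$. A negligible polynomial then gives a negligible change of metric on $M$.

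First, let $\xi=\nabla\Delta^{-1}E(0)$, and add $\langle\sum\xi_i\eta_i\rangle+O(\eta^2)$ to the volume functional. This changes $E(0)$ by $-\operatorname{div}\xi$, so the torus becomes HS. The perturbation is negligible, so the new functions $\mathcal D(d\vartheta_j)$ are still negligible. They have mean zero.

Second, put
$$v_j=\Delta^{-1}\mathcal D(d\vartheta_j),\qquad S_{ij}=\partial_iv_j+\partial_jv_i-\delta_{ij}\operatorname{div}v.$$
Add $\frac12\langle\sum S_{ij}\eta_i\eta_j\rangle+O(\eta^3)$. This negligible perturbation preserves $E(0)=0$. It changes $\mathcal D(d\vartheta_j)$ by $-\sum_i\partial_iS_{ij}=-\Delta v_j$, so these functions become zero.

Third, add $\frac\tau2\langle\sum\eta_i^2\rangle+O(\eta^3)$. This preserves both conditions and replaces $\mathcal Dd$ by $\mathcal Dd-\tau\Delta$. On mean-zero functions this operator is invertible for large $\tau$, by Gårding's inequality. By the analytic Fredholm theorem, it is invertible outside a discrete set of $\tau$. For each $\delta$ we can therefore take $\tau$ as small as we wish. ∎

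## 3. The volume of small tori

Write $z_j=\sqrt{2I_j}\,e^{\mathrm i\theta_j}$ on $\mathbb C^n$, so that $\omega=\sum dI_j\wedge d\theta_j$. Let $\mathbb T_a=\{|z_j|^2=a_j\}$ and $r_j=\sqrt{a_j}$. We normalise volumes near $\mathbb T_a$ by dividing by $(2\pi)^n\prod r_j$. The standard basis of $\mathbb Z^n$ is denoted by $\mathbf 1_j$.

The graph $I=a/2+dh$ has induced Euclidean metric
$$\operatorname{diag}(2I)+D^2h\,\operatorname{diag}(2I)^{-1}D^2h.$$
Expanding the determinant, its normalised volume is $1+\frac12\langle h\Lambda h\rangle+O(h^3)$, where $\Lambda$ multiplies $e^{\mathrm ik\cdot\theta}$ by
$$\Lambda_k=\sum_j\frac{k_j^2(k_j^2-1)}{a_j^2}+2\sum_{i<j}\frac{k_ik_j(k_ik_j+1)}{a_ia_j}.\tag{2}$$
This is Oh's second variation. All its terms are nonnegative, and $\Lambda_k=0$ exactly for $k=0$, $\pm\mathbf 1_j$ and $\mathbf 1_i-\mathbf 1_j$.

### 3.1 Normal charts

Take a Darboux chart centred at $p$ whose derivative at $0$ is a unitary frame $(e_1,\dots,e_n)$. In it, the matrix of $g$ is $\exp\sigma_z$, where $\sigma_z(v,v)=\operatorname{Re}q_z(v,v)$. Here $q_z$ is a complex symmetric bilinear form and $q_0=0$.

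Pulling back by the flow of a real homogeneous Hamiltonian $H$ of degree $d\ge3$ changes $q$, to lowest order, by $\pm4\mathrm i\,(\partial_{z_i}\partial_{z_j}H)$. For $d=3$, a unique $H$ removes the $\bar z$-linear part of $q$ and the totally symmetric part of its $z$-linear part. We obtain
$$q_{ij}(z)=\sum_lN_{lij}z_l+O(|z|^2),\qquad N_{lij}=N_{lji},\qquad N_{lij}+N_{ijl}+N_{jli}=0.$$
Call such a chart *normal*. Normal charts can be chosen locally to depend smoothly on the frame, and a unitary change of coordinates preserves normality.

Put $T_{lij}=N_{lij}-N_{ilj}$. For a unit vector $e\in T_pM$, define
$$K(e)=-\tfrac12\operatorname{Re}\big(\text{coefficient of }\bar\xi^{\,2}\text{ in }q_{\xi e}(e,e)\big)-\tfrac1{18}|T(\cdot,e,e)|^2,$$
where $\xi\in\mathbb C$.

Two normal charts with the same frame differ, up to $O(|z|^4)$, by the flow of a real quartic Hamiltonian. This leaves $N$ unchanged and changes the displayed coefficient by an imaginary number. Hence $K$ is a well-defined function on the bundle $\mathbb P(TM)$ of complex lines. It depends smoothly on the line and on the 2-jet of $g$.

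For Kähler metrics, $T=0$ and $K$ is a multiple of the holomorphic sectional curvature, and the next lemma recovers the function used in [Lee]. A similar combination of curvature and torsion occurs for magnetic flows in [Z]. We do not need these identifications.

**Lemma 7.** In a normal chart, let $g_\delta(z)=g(\delta z)$. Up to terms of order three in $(\delta,h)$, the normalised $g_\delta$-volume of the graph of $dh$ over $\mathbb T_a$ is
$$1+\delta^2F_0+\delta B(h)+\tfrac12\langle h\Lambda h\rangle.$$
The linear form $B$ involves finitely many Fourier modes, all with $\Lambda_k>0$. The critical value of $F_0+B(h)+\frac12\langle h\Lambda h\rangle$ is
$$F=\sum_ja_jK(e_j)+\frac13\sum_{i\ne j}\frac{a_ia_j}{a_i+a_j}|T_{ijj}|^2+\frac14\sum_{\substack{i<j\\ l\ne i,j}}\frac{a_ia_j}{a_i+a_j+a_l}|T_{ijl}|^2.\tag{3}$$

*Proof.* Let $u_j$ be a Euclidean orthonormal basis of a Lagrangian plane, and write $(q(u_i,u_j))=P+\mathrm iQ$. The restriction of $\exp\sigma$ to the plane is $1+P+\frac12(P^2+Q^2)+O(q^3)$. Its volume density is
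$$1+\tfrac12\operatorname{tr}P+\tfrac18(\operatorname{tr}P)^2+\tfrac14\operatorname{tr}Q^2+O(q^3).$$
On $\mathbb T_a$ we have $u_j=\mathrm ie^{\mathrm i\theta_j}e_j$. The term linear in $\delta$ has mean zero, and
$$F_0=-\frac12\sum_ja_j\operatorname{Re}\big(\text{coefficient of }\bar z_j^2\text{ in }q_{jj}\big)+\frac1{16}\sum_{l\ne j}a_l|N_{ljj}|^2+\frac18\sum_{l,i,j}a_l|N_{lij}|^2.$$

The form $B$ is the first variation of the integral of $\frac12\operatorname{tr}P$, with $q$ replaced by its linear part. Write $h_l$ and $h_{ij}$ for derivatives in $\theta$. To first order, $z_l$ changes by $h_le^{\mathrm i\theta_l}/r_l$, the vector $u_i$ changes by $\sum_jh_{ij}e^{\mathrm i\theta_j}e_j/(r_ir_j)$, and the Euclidean density changes by $\sum_mh_m/a_m$. Integration by parts gives
$$B(h)=\tfrac12\operatorname{Re}\sum_k\mathrm i\,c_k\langle he^{\mathrm ik\cdot\theta}\rangle,$$
where each ordered triple $(l,i,j)$ with $k=\mathbf 1_l+\mathbf 1_i+\mathbf 1_j$ contributes to $c_k$ the amount
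$$N_{lij}\left[\delta_{ij}\Big(\frac{k_l}{r_l}+r_l\sum_m\frac{k_m}{a_m}\Big)-\frac{2k_ik_jr_l}{r_ir_j}\right].$$
Completing the square gives $F=F_0-\sum_k|c_k|^2/(16\Lambda_k)$. Since $N_{jjj}=0$, there are two cases.

*Case $k=2\cdot\mathbf 1_j+\mathbf 1_l$ with $l\ne j$.* Using $N_{jjl}=-\frac12N_{ljj}$, we find
$$c_k=\frac{6(a_j-a_l)}{r_la_j}N_{ljj},\qquad \Lambda_k=\frac{12(a_j+a_l)}{a_j^2a_l}.$$
Together with the corresponding terms of $F_0$, this contributes
$$|N_{ljj}|^2\left(\frac{3a_l+a_j}{16}-\frac{3(a_j-a_l)^2}{16(a_j+a_l)}\right)=|T_{ljj}|^2\left(\frac{a_ja_l}{3(a_j+a_l)}-\frac{a_j}{18}\right),$$
because $T_{ljj}=\frac32N_{ljj}$.

*Case $l,i,j$ distinct.* Put $R=a_l+a_i+a_j$ and $C=\sum_{\rm cyc}a_lN_{lij}$. Then $c_k=-4C/(r_lr_ir_j)$ and $\Lambda_k=4R/(a_la_ia_j)$. By Lagrange's identity, the contribution is
$$\frac14\Big(\sum_{\rm cyc}a_l|N_{lij}|^2-\frac{|C|^2}R\Big)=\frac1{4R}\sum_{\rm cyc}a_la_i|T_{lij}|^2.$$
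Summing proves (3). ∎

## 4. Choosing the centre and the frame

Put $t_j=a_j/a_{j-1}$ for $2\le j\le n$. Extend $F$ continuously to $a_j\ge0$, and define $G_j$ by
$$a_jG_j=F(a_1,\dots,a_j,0,\dots,0)-F(a_1,\dots,a_{j-1},0,\dots,0).$$
Thus $F=\sum a_jG_j$ and $G_1=K(e_1)$. Formula (3) has two consequences.

First, $G_j$ depends on the frame only through the lines of $e_1,\dots,e_j$. The later vectors enter only through sums $\sum_{l>j}|T_{ii'l}|^2$ with $i,i'\le j$, and these sums do not depend on their choice.

Second, $G_j$ is smooth in $t=(t_2,\dots,t_n)$ near $t=0$. It equals $K(e_j)$ plus squared components of $T$, with coefficients that are constant multiples of
$$\frac{a_i}{a_i+a_j},\qquad\frac{a_i}{a_i+a_j+a_l},\qquad\frac{a_ia_l}{(a_i+a_l)(a_i+a_j+a_l)}\qquad(i,l<j).$$
Each coefficient is seen to be smooth in $t$ on dividing through by the variable of smallest index.

Write $G_j^0=G_j|_{t=0}$. Call $J$ *regular* if there is a unitary frame at some point such that:

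* $x_0=[e_1]$ is a nondegenerate critical point of $K$ on $\mathbb P(TM)$;
* for $2\le j<n$, the line $[e_j]$ is a nondegenerate critical point of $G_j^0(e_1,\dots,e_{j-1},\cdot)$ on $\mathbb P(\{e_1,\dots,e_{j-1}\}^\perp)$.

**Lemma 8.** Regular structures are dense.

*Proof.* Let $x_0=(p,[e_1])$ minimise $K$. Choose $e_2,e_3,\dots$ successively to minimise $G_2^0,G_3^0,\dots$. We make three perturbations, in normal charts for this frame, using polynomials cut off away from $p$.

By (1), a real polynomial $\varphi$ of bidegree $(2,2)$ changes $q_{ij}$ by $2\varphi_{z_iz_j}+O(|z|^3)$. It therefore fixes $T$ at $p$ and changes $K(e)$ there by $-2\varphi(e)$. Take $\varphi=-\tau\sum_{i<j}|z_i|^2|z_j|^2$ with small $\tau>0$. The function $-2\varphi$ has a nondegenerate minimum at every coordinate line. So all the chosen minima over the point $p$ become nondegenerate, including that of $K|_{\mathbb P(T_pM)}$. The derivative of $K$ at $x_0$ in the base directions is now $O(\tau)$.

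Next, let $\varphi$ be homogeneous of degree $m=5$ or $6$. It does not change the 2-jet of $g$ at $p$. Describe lines near $x_0$ by their base point $z$ and a spanning vector $(1,w)$. Since $K$ depends smoothly on the 2-jet, (1) shows that $K$ changes by
$$-\tfrac12\,\partial_{z_1}^2\partial_{\bar z_1}^2\varphi(z)+O\big((|z|+|w|)^{m-3}\big).$$
The leading term can be any real homogeneous polynomial of degree $m-4$ in $z$.

Use $m=5$ to make $x_0$ critical again. Then use $m=6$ to add $\tau'|z|^2$ to the 2-jet of $K$. The determinant of the Hessian is a polynomial in $\tau'$. It is not identically zero, because the fibre block is invertible. Hence it is nonzero for all small $\tau'\ne0$. ∎

Fix a regular $J$ and a frame as in the definition. Parametrise the nearby flags in $e_1^\perp$ by $y=(y_2,\dots,y_{n-1})$, where $y_j$ is a coordinate on the $j$-th projective space. Choose frames $U(y)=(e_2,\dots,e_n)\in U(n-1)$ so that $e_j$ depends only on those $y_i$ with $i\le j$.

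**From now on $a=(a_2,\dots,a_n)$.** At $x_0$ we have
$$F(1,\varepsilon^2a)=K(x_0)+\varepsilon^2F'(a,y)+O(\varepsilon^4),\qquad F'=\sum_{j\ge2}a_jG_j|_{t_2=0}.$$
Put $Z_0=(r_je^{\mathrm i\theta_j})_{j\ge2}$.

**Lemma 9.** On a nonempty open set of $a$, there is a smooth family $y(a)$ of nondegenerate critical points of $F'(a,\cdot)$ with the following property. If $B_l=U^{-1}\partial_{a_l}\big(U(y(a))\big)$, then the forms
$$\beta_l=d\theta_l+d\big(\omega(B_lZ_0,Z_0)\big),\qquad 2\le l\le n,$$
are a coframe on $\mathbb T^{n-1}$.

*Proof.* There is nothing to prove for $n\le2$. Otherwise let $t=(t_3,\dots,t_n)$. The equations
$$a_i^{-1}\partial_{y_i}F'=\sum_{j\ge i}\frac{a_j}{a_i}\,\partial_{y_i}G_j=0$$
are smooth in $(t,y)$. At $t=0$ they read $\partial_{y_i}G_i^0=0$, and their Jacobian is block triangular and invertible. So they have a solution $y(t)$, smooth near $t=0$. Since $a_l\partial_{a_l}t_j\in\{0,\pm t_j\}$,
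$$|\partial_{a_l}y|\le C|t|/a_l.\tag{4}$$

Let $\mathcal H$ be the Hessian of $F'$ in $y$, and let $D$ multiply the $i$-th block by $a_i$. The inverse Jacobian $\mathcal H^{-1}D$ is bounded, so its transpose $D\mathcal H^{-1}$ is bounded too. The rational functions in (3) have bounded gradients, so $\partial_{a_l}\partial_yF'$ is bounded. Differentiating $\partial_yF'=0$ now gives
$$|\partial_{a_l}y_i|\le C/a_i.\tag{5}$$

For $i<j$, the entries $(B_l)_{ij}$ and $(B_l)_{ji}$ are bounded by $|\partial_{a_l}e_i|$, and $e_i$ depends only on $y_2,\dots,y_i$. The $a_i$ are decreasing. Taking the geometric mean of (4) and (5), we obtain
$$|(B_l)_{ij}|\le\frac{C|t|^{1/2}}{r_l\,r_{\min(i,j)}}\qquad(i\ne j).$$
Diagonal entries of $B_l$ do not contribute to $\beta_l$. Therefore
$$|\beta_l(\partial_{\theta_j})-\delta_{lj}|\le C\sum_{i\ne j}r_ir_j|(B_l)_{ij}|\le C|t|^{1/2}\,r_j/r_l.$$
After conjugation by $\operatorname{diag}(r_j)$, the coefficient matrix is $\mathrm{Id}+O(|t|^{1/2})$. It is invertible for small $t$. ∎

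We now restrict $a$ to a small ball with closure in this open set. Constants below may depend on that ball.

## 5. A formal fibration by thin tori

We construct tori with radii close to $(\delta,\delta\varepsilon r_2,\dots,\delta\varepsilon r_n)$. At first $\delta$ and $\varepsilon$ are independent; later $\varepsilon=\delta^2$. If $n=1$, omit all variables belonging to $\mathbb C^{n-1}$.

### 5.1 Parametrisation

For $x\in\mathbb P(TM)$ near $x_0$, choose normal charts $\Phi_x$ depending smoothly on $x$. We require that the first frame vector spans $x$, and that the frame at $x_0$ is the one fixed above. Put $g_{\delta,x}(z)=(\Phi_x^*g)(\delta z)$. This metric is smooth in $\delta$ and Euclidean at $\delta=0$.

Use coordinates $z_1=\sqrt{2I}e^{\mathrm is}$ and $w\in\mathbb C^{n-1}$. Given loops $u(s)\in\mathbb R$, $b(s)\in\mathbb C^{n-1}$ and $S(s)\in Sp(2n-2,\mathbb R)$, define
$$\Gamma(s,I,w)=\Big(s,\ I+u'+\tfrac12\omega(b',b)+\omega(b',Sw)+\tfrac12\omega(S'w,Sw),\ b+Sw\Big).$$
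For $\lambda=I\,ds+\frac12\omega(w,dw)$, direct substitution gives
$$\Gamma^*\lambda=\lambda+d\big(u+\tfrac12\omega(b,Sw)\big).$$
So $\Gamma$ is exact symplectic. By Cartan's formula, a variation of $(u,b,S)$ has Hamiltonian
$$\dot u+\tfrac12\omega(\dot b,b)+\omega(\dot b,Sw)+\tfrac12\omega(\dot Sw,Sw).\tag{6}$$

The *core curve* $c(s)=\Gamma(s,\frac12,0)$ depends only on $(u,b)$. The map $\iota v=(0,\omega(b',v),v)$ identifies $\mathbb C^{n-1}$ symplectically with $(c')^\omega/\mathbb Rc'$. The quotient metric induced by $g_{\delta,x}$ is
$$\gamma(v,v)=|\iota v|^2-g_{\delta,x}(\iota v,c')^2/|c'|^2.$$
It is compatible with $\omega$, since the quotient is isomorphic to the complex subspace $\{c',Jc'\}^\perp$. Thus $\gamma$ is a positive symmetric symplectic matrix, and so is $\gamma^{-1/2}$. At $\delta=0$, the difference $\gamma-\mathrm{Id}$ vanishes to second order in $(u,b)$.

Write Fourier modes on $\mathbb T^n$ as $(\kappa,k')$, dual to $s$ and $\theta=(\theta_2,\dots,\theta_n)$. Our unknown is $\zeta=(u,b,A,\psi)$, with smooth components subject to these conditions:

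* $u(s)$ has no modes $\kappa=0,\pm1$;
* $b(s)$ has no modes $\kappa=0,1$;
* $A(s)$ is skew-Hermitian, with zero diagonal and zero mean;
* $\psi(s,\theta)$ is real and has no modes with $k'=0$, $\pm\mathbf 1_j$ or $\mathbf 1_j-\mathbf 1_l$.

Set
$$S=\gamma^{-1/2}U(y)e^A,\qquad f=\varepsilon\psi,\qquad Z_j=\sqrt{a_j+2\partial_{\theta_j}f}\;e^{\mathrm i\theta_j},$$
$$X(s,\theta)=\Gamma\big(s,\tfrac12+\varepsilon^2\partial_sf,\varepsilon Z\big),\qquad Y=\Phi_x(\delta X).\tag{7}$$
The torus $X$ is the image under $\Gamma$ of the graph of $d(\varepsilon^2f)$ over $\mathbb T_{(1,\varepsilon^2a)}$. Hence $Y$ is a Lagrangian embedding when $\zeta$ is small and $\delta,\varepsilon$ are small and positive. Variations of $\zeta$, $x$ and $y$ are Hamiltonian.

Let $\mathcal V$ be the normalised $g_{\delta,x}$-volume of $X$. Let $\mathcal L(\delta,x;u,b)$ be the length of $c$ divided by $2\pi$.

**Lemma 10.** We have $\mathcal V=\mathcal L+\varepsilon^2\mathcal W$. Here $\mathcal W$ is the integral over $\mathbb T^n$ of a function of the angles, the parameters and a finite jet of $\zeta$, and this function is smooth across $\delta=0$ and $\varepsilon=0$.

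*Proof.* First regard $f$ as independent of $\varepsilon$. The vectors $\partial_sX$ and $\varepsilon^{-1}\partial_{\theta_j}X$ extend smoothly to $\varepsilon=0$. There they equal $c'$ and $\iota S\partial_{\theta_j}Z$, which are independent. So the integrand of $\mathcal V$ is smooth.

The matrix $S$ is an isometry from the Euclidean metric to $\gamma$. Therefore
$$\mathcal V|_{\varepsilon=0}=\frac1{2\pi}\int|c'(s)|\,\nu(f(s,\cdot))\,ds,$$
where $\nu$ is the normalised Euclidean volume of the torus $Z$ in $\mathbb C^{n-1}$. Product tori are HS, so $\nu=1+O(f^2)$.

For $f=0$, the functional $\mathcal V$ is even in $\varepsilon$, since changing the sign of $\varepsilon$ amounts to adding $\pi$ to every $\theta_j$. After substituting $f=\varepsilon\psi$, we thus have $\mathcal V=\mathcal L$ and $\partial_\varepsilon\mathcal V=0$ at $\varepsilon=0$. Taylor's formula with integral remainder finishes the proof. ∎

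### 5.2 Solving for $\zeta$

For $\varepsilon\ne0$, the equation $\partial_\zeta\mathcal V=0$ is equivalent to
$$\partial_{(u,b)}(\mathcal L+\varepsilon^2\mathcal W)=0,\qquad\partial_{(A,\psi)}\mathcal W=0.\tag{8}$$
We regard these derivatives as $L^2$ gradients in the spaces specified above. At $\delta=0$, the value $\zeta=0$ is a solution for every $\varepsilon$, since it gives a unitary image of a product torus.

The linearisation of (8) at $\delta=\varepsilon=0$, $\zeta=0$ is block triangular. Its diagonal blocks are the Hessian of $\mathcal L$ in $(u,b)$ and the Hessian of $\mathcal W$ in $(A,\psi)$. By (6), the Hessian of $\mathcal V$ at $\delta=0$, $\zeta=0$ is $\langle h\Lambda h\rangle$, where
$$h=\dot u+\varepsilon\,\omega(U^{-1}\dot b,Z_0)+\tfrac12\varepsilon^2\omega(\dot AZ_0,Z_0)+\varepsilon^3\dot\psi\tag{9}$$
and $\Lambda$ is taken at $(1,\varepsilon^2a)$. Let $\varepsilon\to0$ in (2), after dividing by $\varepsilon^2$ for the last two variables. Up to positive factors independent of the frequency, the diagonal blocks are the following Fourier multipliers.

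| Variable | Modes of $h$, up to sign | Multiplier |
|---|---|---|
| $u$ | $(\kappa,0)$, $\kappa\ne0,\pm1$ | $\kappa^2(\kappa^2-1)$ |
| $b$ | $(\kappa,-\mathbf 1_j)$, $\kappa\ne0,1$ | $\kappa(\kappa-1)$ |
| $A$ | $(\kappa,\mathbf 1_j-\mathbf 1_l)$, $\kappa\ne0$ | $\kappa(\kappa+1)/a_j+\kappa(\kappa-1)/a_l$ |
| $\psi$ | $(\kappa,k')$, all other $k'$ | $\Lambda_{k'}(a)$ |

Each multiplier is bounded below by a positive constant and has polynomial growth. So the linearisation is invertible on smooth functions, with inverse depending smoothly on the parameters.

We can therefore solve (8) by induction on the total degree in $(\delta,\varepsilon)$. There is a unique formal power series solution $\zeta$ without constant term, and its coefficients are smooth in $(a,x,y)$. Uniqueness gives two further facts:

* $\zeta$ vanishes at $\delta=0$.
* Modulo $\varepsilon^2$, the pair $(u,b)$ is the formal critical point of $\mathcal L$, and so depends only on $(\delta,x)$.

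The critical value of $\mathcal L$ is even in $\delta$. Indeed, $z\mapsto-z$ is an isometry from $g_{\delta,x}$ to $g_{-\delta,x}$. It acts on the unknowns by $(u,b)\mapsto(u(\cdot+\pi),-b(\cdot+\pi))$, which preserves their Fourier conditions.

Let $V$ be the formal series obtained by substituting $\zeta$ into $\mathcal V$. We claim that
$$V=1+\delta^2F(1,\varepsilon^2a)+O(\delta^3),\tag{10}$$
where $F$ is evaluated on the frame of $\Phi_x\circ\operatorname{diag}(1,U(y))$.

Let $h$ be the Hamiltonian of $\partial_\delta X$ at $\delta=0$. By Lemma 7, the coefficient of $\delta$ in $V$ is zero, and that of $\delta^2$ is $F_0+B(h)+\frac12\langle h\Lambda h\rangle$. Differentiating $\partial_\zeta\mathcal V=0$ in $\delta$ gives $B(h')+\langle h'\Lambda h\rangle=0$ for every $h'$ of the form (9). These $h'$ include every mode with $\Lambda_k\ne0$. So the coefficient of $\delta^2$ is the critical value $F$. All the identities used have at most poles at $\varepsilon=0$, so they hold for formal Laurent series in $\varepsilon$. This proves (10).

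### 5.3 Solving for $x$ and $y$

By the preceding facts,
$$V=1+\delta^2\big(\ell(\delta,x)+\varepsilon^2W(\delta,\varepsilon,a,x,y)\big),$$
where $\ell$ is even in $\delta$, $\ell(0,x)=K(x)$, and $W(0,0,a,x_0,y)=F'(a,y)$. Consider the equations
$$\partial_x\ell+\varepsilon^2\partial_xW=0,\qquad\partial_yW=0.$$
At $\delta=\varepsilon=0$ they have the solution $(x_0,y(a))$. The Jacobian there is block triangular, and it is invertible by regularity and Lemma 9. So this solution extends uniquely to a formal one. Modulo $\varepsilon^2$, the series $x$ is even in $\delta$ and independent of $a$.

Now **set $\varepsilon=\delta^2$**. By Borel's lemma with parameters, choose smooth functions $\zeta,x,y$ of $(\delta,a)$ having these Taylor series at $\delta=0$. They satisfy
$$\zeta=O(\delta),\qquad x=x_0+O(\delta^2),\qquad y=y(a)+O(\delta),\qquad\partial_a(x,u,b)=O(\varepsilon^2).\tag{11}$$
Here $O(\delta^k)$ means $\delta^k$ times a smooth function. The derivatives of $\mathcal V$ in $\zeta$, $x$ and $y$ vanish to infinite order at $\delta=0$ along this family. Let $Y_{\delta,a}$ be the resulting embeddings (7).

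**Lemma 11.** The Euler–Lagrange density $E$ of $Y_{\delta,a}$ is negligible, and so are its derivatives in $\delta$ and $a$.

*Proof.* The determinant of the induced metric is a power of $\delta$ times a smooth positive function. Hence $E$ is smooth after multiplication by a power of $\delta$. It suffices to prove that its formal Laurent series vanishes.

Let $\mathcal P$ multiply the mode $(\kappa,k')$ by $1$ if $k'=0$, by $\varepsilon$ if $k'=\pm\mathbf 1_j$, and by $\varepsilon^2$ otherwise. Before applying $\Gamma$, our torus is $(s,\frac12,\varepsilon Z_0)+O(\varepsilon^2)$. So the restriction $h$ of a smooth ambient function $H$ has the form
$$h=H(s,\tfrac12,0)+\varepsilon\,d_wH(Z_0)+O(\varepsilon^2).$$
Thus $\mathcal P^{-1}h$ is smooth in $\varepsilon$ and in any parameters on which $H$ depends smoothly. We may compute its limit by first setting $\delta=0$ and $\zeta=0$, and then letting $\varepsilon\to0$.

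We list these limits for the Hamiltonians of our variations, in the rescaled chart.

* By (6), variations of $u,b,A$ give $\dot u+\omega(U^{-1}\dot b,Z_0)+\frac12\omega(\dot AZ_0,Z_0)$. A variation of $\psi$, divided by $\varepsilon$, has Hamiltonian $\mathcal P\dot\psi$ and gives $\dot\psi$. Together these give all smooth functions with modes in the table.
* Variations of $y$ give $\frac12\omega(U^{-1}\dot UZ_0,Z_0)$. Modulo constants, these give all modes $(0,\mathbf 1_j-\mathbf 1_l)$.
* A variation of $x$ moves the chart $\Phi_x$ by a Hamiltonian $H$ with $H(0)=0$. After rescaling, this becomes $\delta^{-2}H(\delta z)$. The accompanying change of $\gamma$ vanishes at $\delta=0$.
  * Variations of the base point, multiplied by $\delta$, give all real linear functions of $z$ in the limit. These supply the modes $(\pm1,0)$ and $(0,\pm\mathbf 1_j)$.
  * Variations with fixed base point give Hermitian forms with arbitrary $z_1\bar w_j$ terms. These supply the modes $\pm(1,-\mathbf 1_j)$, modulo constants and modes already obtained.

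Together with the constants, the limits span $C^\infty(\mathbb T^n)$.

For every Hamiltonian $h$ in this list, and for constant $h$, the formal series
$$\langle Eh\rangle=\langle(\mathcal PE)(\mathcal P^{-1}h)\rangle$$
vanishes. If the Laurent series of $\mathcal PE$ were nonzero, its leading coefficient would be orthogonal to every smooth function. This is impossible, so the series of $E$ vanishes. ∎

### 5.4 The tori form a fibration

Let $\alpha_1$ be $\delta^{-2}$ times the velocity form of $\delta\partial_\delta Y$. For $l\ge2$, let $\alpha_l$ be $2\delta^{-2}\varepsilon^{-2}$ times the velocity form of $\partial_{a_l}Y$.

**Lemma 12.** For small $\delta$, the forms $\alpha_1,\dots,\alpha_n$ are a moderate coframe with moderate inverse.

*Proof.* Work in the rescaled chart. A variation $\dot x$ contributes a vector field of size $O(|\dot x|/\delta)$. Also, $\partial_{\theta_j}X=O(\varepsilon)$.

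By (11), $\delta\partial_\delta x=O(\delta^2)$. So $\delta\partial_\delta Y$ is represented by the vector field $X+O(\delta)$. Since $X=(e^{\mathrm is},0)+O(\delta)$ in $\mathbb C^n$,
$$\alpha_1=(1+O(\delta))\,ds+\sum_jO(\delta^2)\,d\theta_j.$$

For $\alpha_l$, use (6) and (11). The contributions are as follows.

* The explicit dependence of $Z$ on $a_l$ contributes $d\theta_l$.
* Since $S=U(y(a))+O(\delta)$, the variation of $S$ contributes $d(\omega(B_lZ_0,Z_0))+O(\delta)$.
* The variation of $\psi$ contributes $O(\varepsilon)$.
* The variation of $(u,b)$ contributes $O(1)\,ds+\sum O(\varepsilon)\,d\theta_j$.
* The variation of $x$ contributes $O(\delta^{-1})\,ds+\sum O(\varepsilon/\delta)\,d\theta_j$.

Since $\varepsilon=\delta^2$, we obtain
$$\alpha_l=O(\delta^{-1})\,ds+\beta_l+\sum_jO(\delta)\,d\theta_j.$$
Consequently
$$\alpha_1\wedge\dots\wedge\alpha_n=ds\wedge\beta_2\wedge\dots\wedge\beta_n+O(\delta).$$
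By Lemma 9, this form is bounded away from zero. ∎

### 5.5 Proof of Theorem 1

Let $J$ be regular, fix $a$, and let $L_\delta$ be the image of $Y_{\delta,a}$. We check the hypotheses of Lemma 6.

To obtain a Weinstein chart, take $I\in\mathbb R^n$ and add $\delta^{-2}I$ to the $n$ action variables in (7), before applying $\Gamma$ and $\Phi_x(\delta\,\cdot)$. This is a symplectic embedding for $|I|<\delta^7$. It is moderate by its formula, and its inverse is moderate because it is symplectic.

The actions of $L_\delta$ are $\delta^2/2$ and $\delta^6a_j/2$. So $[\alpha_l]=[d\theta_l]$ for $l\ge2$, and $[\alpha_1]=[ds+3\delta^4\sum a_l\,d\theta_l]$. Replace $\alpha_1$ by $\alpha_1-3\delta^4\sum a_l\alpha_l$. Lemma 12 then gives the required coframe.

By Lemma 11, $E(0)$ is negligible. Nearby members of the family $Y_{\delta,a}$ are reparametrised graphs in the Weinstein chart. The derivative of $E$ along the family is therefore $\mathcal D$ applied to the velocity form, plus the Lie derivative of $E(0)$ along a moderate vector field. By Lemma 11 again, every $\mathcal D\alpha_j$ is negligible.

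Lemma 6 gives $J_\delta\to J$ for which $L_\delta$ is robust, and $L_\delta$ has diameter $O(\delta)$. By Lemma 5, for small $\delta$ the structure $J_\delta$ is an interior point of the set of structures admitting a local HS fibration of diameter less than $\rho$. Regular structures are dense by Lemma 8, so this interior is dense. The two kinds of perturbation in §2.1 give (a) and (b). ∎

## 6. Positivity is generic

We recall the reduction of [LR, §§4, 6.2]. Let $G$ be the compact group of Hamiltonian isometries of $J_0$, and let $G_L$ be the stabiliser of $L$. The HS Lagrangian $L$ is *rigid* if $\ker\mathcal Dd$ consists of restrictions of Hamiltonians of elements of $\operatorname{Lie}G$, constants included.

Choose a $G_L$-invariant space $\mathcal K$ of such Hamiltonians that restricts isomorphically onto the kernel. Choose also a $G_L$-equivariant Weinstein chart. For $J$ in a small $G$-invariant neighbourhood $\mathcal U$ of $J_0$, the implicit function theorem gives a unique small $h\perp\ker\mathcal Dd$ such that, on the graph $L_J$ of $dh$, the function $E/d\mathrm{vol}$ is the restriction of an element of $\mathcal K$. For $u\in G$, put
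$$L_{u,J}=u(L_{u^*J}),\qquad R_J(u)=\operatorname{Vol}_J(L_{u,J}).$$
Then $R_J$ is a smooth function on the closed manifold $G/G_L^o$, where $G_L^o$ is the identity component. The structure $J$ is *positive* if $R_J$ has a nondegenerate local minimum. This is an open condition.

*Proof of Theorem 2.* It suffices to show that $R_J$ is a Morse function for a dense set of $J\in\mathcal U$.

Let $\mathcal K_{u,J}$ be the space of mean-zero functions in $(u_*\mathcal K)|_{L_{u,J}}$. It contains $E/d\mathrm{vol}$. Let $h_{\dot u}$ be the Hamiltonian of the variation of $L_{u,J}$ in the direction $\dot u$. Consider the pairing
$$\mathcal K_{u,J}\times T_u(G/G_L^o)\to\mathbb R,\qquad(\chi,\dot u)\mapsto\int\chi\,h_{\dot u}\,d\mathrm{vol}.\tag{12}$$
It is perfect for $J=J_0$, by rigidity. After shrinking $\mathcal U$, it is perfect for all $u$ and all $J\in\mathcal U$. Since $dR_J(\dot u)=\int h_{\dot u}E$, the point $u$ is critical exactly when $L_{u,J}$ is HS.

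Let $u$ be critical and let $\chi\in\mathcal K_{u,J}$. Solve $d^*dv=\chi$ on $L_{u,J}$. By Lemma 4, there is a potential $\varphi$, cubic along $L_{u,J}$, such that passing to $J_{\tau\varphi}$ adds $\tau\int g(dv,\eta)\,d\mathrm{vol}+O(\eta^2)$ to the volume functional.

The induced metric on $L_{u,J}$ is unchanged, and its Euler–Lagrange density becomes exactly $\tau\chi\,d\mathrm{vol}$. By uniqueness in the reduction, $L_{u,J_{\tau\varphi}}=L_{u,J}$. Therefore
$$\partial_\tau\big|_{\tau=0}\,dR_{J_{\tau\varphi}}(\dot u)=\int\chi\,h_{\dot u}\,d\mathrm{vol}.$$
Since (12) is perfect, every covector at $u$ arises in this way.

The critical set of $R_J$ is compact. So finitely many potentials $\varphi_i$ suffice to make
$$(u,\tau)\mapsto dR_{J_{\sum\tau_i\varphi_i}}(u)$$
transverse to the zero section at $\tau=0$, and hence for all small $\tau$. By Sard's theorem, there are arbitrarily small $\tau$ for which the reduced function is Morse. Its minimum is then nondegenerate. ∎

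## 7. The class of a fibre cannot be prescribed

*Proof of Theorem 3.* Let $g_0$ be the round metric on the unit sphere. On a surface, HS curves are curves of constant geodesic curvature.

**Step 1: all candidates are near great circles.** Suppose that compatible metrics $g_m$ tend to $g_0$, and that $\gamma_m$ is an embedded HS circle bisecting the area. Its length is bounded below by the isoperimetric inequality. By Gauss–Bonnet, its curvature tends to zero.

For any choice of base points, a subsequence of the arclength parametrisations therefore converges locally smoothly to a great circle. Fix one such subsequence. A different limiting great circle, arising from other base points, would cross the first transversally. This would force $\gamma_m$ to intersect itself. So the whole curves converge, with their tangent lines, to one great circle. They cover it under the normal projection and are embedded, so they are graphs. These graphs tend to zero smoothly.

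**Step 2: the reduced length.** Let $C(c,u)$ be the boundary of the cap $\Omega=\{z\cdot u\ge c\}$, where $u\in S^2$. Apply the reduction of §6 to the equator, with $c$ as an additional small parameter. It gives curves $L_{c,u,J}$ enclosing area $2\pi(1-c)$, with lengths $R_J(c,u)$ and with $L_{c,u,J_0}=C(c,u)$. They are HS exactly when $\partial_uR_J=0$. Every HS curve near a great circle occurs in this way, because a small rotation makes its graph function orthogonal to the Jacobi kernel.

Let $\phi=Y_2+Y_3$, where $Y_l$ is a spherical harmonic of degree $l$. Rescale $e^{2\tau\phi}g_0$ to have area $4\pi$; the factor is $1+O(\tau^2)$. Moser's theorem turns these metrics into a path $J_\tau\in\mathcal J$. The first variation of length at fixed enclosed area is
$$\partial_\tau\big|_{\tau=0}R_{J_\tau}(c,u)=\int_{C(c,u)}\phi-\frac{2c}{\sqrt{1-c^2}}\int_\Omega\phi.$$
The mean of $Y_l$ on $C(c,u)$ is $P_l(c)Y_l(u)$, where $P_l$ is the Legendre polynomial. Substituting $P_2=(3c^2-1)/2$ and $P_3=(5c^3-3c)/2$ gives, in every $C^k$ norm,
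$$R_{J_\tau}=2\pi\sqrt{1-c^2}-\tau\pi(1-c^2)^{3/2}\Big(Y_2(u)+\tfrac52\,c\,Y_3(u)\Big)+O(\tau^2).$$

**Step 3: neighbouring curves cross.** Take $Y_2=z_1^2-z_3^2$. It has six critical points on $S^2$, all nondegenerate. Each continues to a branch $u(c)$ of critical points of $Y_2+\frac52cY_3$, with
$$u'(0)=-\tfrac52(\operatorname{Hess}Y_2)^{-1}\nabla Y_3.$$
Choose $Y_3$ with nonzero gradient at all six points. This excludes only finitely many proper linear subspaces. Multiply $Y_3$ by a large constant, so that $|u'(0)|>1$ on every branch.

At $c=0$, the normal velocity of $C(c,u(c))$ is $\pm(1-z\cdot u'(0))$. It takes both signs on the great circle $z\perp u(0)$.

It follows that, for small $\tau\ne0$, the function $R_{J_\tau}(0,\cdot)$ is Morse with six critical points, and the normal velocity of each corresponding branch of HS curves takes both signs. These properties persist in a neighbourhood of $J_\tau$. Every structure in that neighbourhood is positive.

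Suppose one of these structures had a local HS fibration with a leaf bisecting the area. The normal velocity of a fibration never vanishes, so $c$ would be a regular parameter for its leaves. By Steps 1 and 2, the nearby leaves would form one of the six branches. This contradicts the change of sign. The union of these neighbourhoods, over small $\tau\ne0$, is the required open set. ∎
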